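\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\bx}{\bm x}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hess}{Hess}
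\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Chromatic symmetric functions and roots of unity]{Chromatic symmetric functions, Hecke characters and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $e$-positivity of chromatic quasisymmetric functions of natural unit interval graphs is the smooth case of a conjecture of Haiman about Kazhdan--Lusztig basis elements. Haiman proved positivity for the Hecke algebra traces indexed by Schur functions, and conjectured it for those indexed by monomial symmetric functions. We prove it, for every permutation, for the trace indexed by the character of any polynomial representation of quantum $GL_n$ at any root of unity. This strengthens the positivity in Haiman's theorem and establishes new instances of his conjecture, although not all of it. We also lift $e$-positivity from characters to modules: the cohomology of a regular semisimple Hessenberg variety has a basis permuted by the dot action over every field and every local ring.
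\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$ and $\bbN=\{0,1,2,\ldots\}$. A graph $G=([n],E)$ is a \emph{natural unit interval graph} if $ij$ and $jk$ are edges whenever $i<j<k$ and $ik$ is an edge. Refining Stanley's chromatic symmetric function~\cite{stanley}, Shareshian and Wachs~\cite{sw} attached to $G$ the series
$$
X_G(\bx;q)=\sum_\kappa q^{\asc\kappa}x_{\kappa(1)}\cdots x_{\kappa(n)}.
$$
Here $\kappa$ runs over the proper colourings of $G$ by positive integers, and $\asc\kappa$ counts the edges $ij$ with $i<j$ and $\kappa(i)<\kappa(j)$. The series is symmetric, so there is an expansion
$$
X_G(\bx;q)=\sum_{\la\vdash n}c_\la(q)e_\la .
$$
Sagan and Tom~\cite{st} studied these coefficients by passing through other bases. They found which $\la$ is smallest in dominance order subject to $c_\la(q)\ne0$, and proved nonnegativity for several families of $\la$. Since then Hikita~\cite{hikita} has shown that $c_\la(1)\ge0$ for all $\la$, settling the Stanley--Stembridge conjecture~\cite{ss}, and the graded statement has been proved as well.

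\begin{theorem}[{\cite[Theorem 1.1]{openai}}]\label{thm:epos}
For every natural unit interval graph and every $\la$ we have $c_\la(q)\in\bbN[q]$.
\end{theorem}

This theorem is a special case of an older problem. Let $\cH$ be the Hecke algebra of $\fS_n$ over $\bbZ[v,v^{-1}]$, with $q=v^2$ and $(T_i-q)(T_i+1)=0$. Let $C'_w$ be its Kazhdan--Lusztig basis~\cite{kl}, and let $\chi^\la$ be its irreducible characters, labelled so that $\chi^{(n)}(T_i)=q$. The \emph{monomial traces} $\phi^\la$ are defined by
$$
\sum_\la\chi^\la(a)s_\la=\sum_\la\phi^\la(a)h_\la\qquad(a\in\cH).
$$
Clearman, Hyatt, Shelton and Skandera~\cite{chss} showed that each natural unit interval graph has a permutation $w$, with smooth Schubert variety, for which $c_\la(q)=v^{\ell(w)}\phi^\la(C'_w)$ for all $\la$. In 1993 Haiman~\cite{haiman} proved that $v^{\ell(w)}\chi^\la(C'_w)$ has nonnegative, unimodal coefficients for all $w$ and $\la$, and he proposed the following.

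\begin{conjecture}[{\cite[Conjecture 2.1]{haiman}}]\label{conj:haiman}
For all $w\in\fS_n$ and $\la\vdash n$, the polynomial $v^{\ell(w)}\phi^\la(C'_w)$ in $q$ has nonnegative, unimodal coefficients.
\end{conjecture}

For general $w$, the literature we know of treats special shapes or small $n$. McNulty~\cite{mcnultyhook} proved nonnegativity at $q=1$ when $\la$ is a hook, and the graded statement for hooks is proved in~\cite{hook}. The range $n\le10$ is studied by computer in~\cite{mcnultyten}. Abreu and Nigro~\cite{anpar} have developed a geometric approach through parabolic Lusztig varieties.

Theorem~\ref{thm:epos} also has a geometric meaning. The cohomology of the regular semisimple Hessenberg variety of $G$ carries Tymoczko's dot action of $\fS_n$~\cite{tymoczko}. Brosnan and Chow~\cite{bc} and Guay-Paquet~\cite{gpsecond} proved that its graded Frobenius characteristic is $\sum_\la c_\la(q)h_\la$. So the theorem says that the rational cohomology has a basis which is permuted by $\fS_n$, with Young subgroups as stabilizers. Such bases have been constructed in special cases, for instance in~\cite{ahm,chl,hpt}. But a character does not determine a lattice, and it does not determine a module in positive characteristic.

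We go beyond Theorem~\ref{thm:epos} in both of these directions. In Section~\ref{sec:simple} we work in the basis formed by the simple characters of quantum $GL_n$ at a root of unity. The main result, Theorem~\ref{thm:main}, states that
$$
\sum_\la(\dim L_\la)\,\phi^\la(C'_w)\in\bbN[v,v^{-1}]
$$
for every $w\in\fS_n$ and every polynomial representation $L$ of degree $n$, at any value of the quantum parameter. A generic parameter gives back the positivity in Haiman's theorem, and roots of unity give new inequalities. For example, $\sum_{\la_1\le k}\phi^\la(C'_w)$ is nonnegative for all $k$ and $w$. So is each individual $\phi^\la(C'_w)$ for which $\la$ is suitably placed relative to the Robinson--Schensted shape of $w$. In Section~\ref{sec:perm} we prove that permutation bases exist with coefficients in any field or local ring, in both ordinary and equivariant cohomology (Theorem~\ref{thm:perm}).

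We do not prove Conjecture~\ref{conj:haiman} in full, and we prove nothing about unimodality. Section~\ref{sec:further} explains where the method stops. Theorem~\ref{thm:epos} is used only in Section~\ref{sec:perm}.

\section{The basis of simple characters}\label{sec:simple}

The idea of this section is to attach to each $C'_w$ a module over the $q$-Schur algebra, and then to count homomorphisms out of it. The construction is a form of the quantum horizontal trace of Beliakova, Putyra and Wehrli~\cite{bpw}, which deforms the trace of~\cite{bhlz}. It is also close to the annular evaluation of Queffelec and Rose~\cite{qr}. Those works are concerned with link homology and categorified quantum groups. Our contribution is to apply the trace, at a root of unity, to Haiman's problem. We prove everything that we need about it.

Let $\Lambda$ be the set of weak compositions of $n$ with $n$ parts. For $\al\in\Lambda$, let $\fS_\al$ be the Young subgroup, let $w_\al$ be its longest element, and put $y_\al=C'_{w_\al}$. We use the balanced quantum integers
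$$
\{k\}=\frac{v^k-v^{-k}}{v-v^{-1}},\qquad \{k\}!=\{1\}\{2\}\cdots\{k\},\qquad\{\al\}!=\{\al_1\}!\cdots\{\al_n\}!,
$$
so that $y_\al^2=\{\al\}!\,y_\al$.

\begin{definition}
The \emph{$q$-Schur algebra} is $S=\bigoplus_{\al,\be\in\Lambda}S_{\al\be}$, where $S_{\al\be}=y_\al\cH\cap\cH y_\be$. The product of $a\in S_{\al\be}$ and $b\in S_{\be\gamma}$ is $ab/\{\be\}!\in S_{\al\gamma}$, and all other products are zero. We write $1_\al$ for the idempotent $y_\al\in S_{\al\al}$. For $\xi\in\bbC^\times$, let $S_\xi$ be the $\bbC$-algebra obtained by setting $v=\xi$. The \emph{weight spaces} of a finite-dimensional right $S_\xi$-module $L$ are $L_\al=L1_\al$, and its \emph{character} is the symmetric function
$$
\ch L=\sum_{\la\vdash n}(\dim L_\la)\,m_\la .
$$
\end{definition}

Note that $S_{\al\al}=\cH$ when $\al=(1^n)$. There is an anti-automorphism of $S$ fixing every $1_\al$, so left and right modules have the same characters. The algebra $S_\xi$ is the image of Lusztig's integral form of quantum $\mathfrak{gl}_n$, specialized at $\xi$, acting on the $n$-th tensor power of the vector representation~\cite{blm,du}. Its modules are the \emph{polynomial representations} of degree $n$. For each $\la\vdash n$ there is a simple module $L_\xi(\la)$ of highest weight $\la$, and the characters of these modules form a basis for the symmetric functions of degree $n$.

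\begin{theorem}\label{thm:main}
Let $\xi\in\bbC^\times$ and let $L$ be a finite-dimensional $S_\xi$-module. Then for every $w\in\fS_n$,
$$
\sum_{\la\vdash n}(\dim L_\la)\,\phi^\la(C'_w)\in\bbN[v,v^{-1}].
$$
\end{theorem}

In this statement $v$ remains an indeterminate, unrelated to $\xi$. If $\xi$ is not a root of unity, then $\ch L_\xi(\mu)=s_\mu$ and the sum for $L_\xi(\mu)$ is $\chi^\mu(C'_w)$. At a root of unity the simple characters are smaller and the inequalities are stronger. The positivity in Conjecture~\ref{conj:haiman} is the same assertion with $m_\mu$ in place of $\ch L$.

We begin the proof by showing how to recognize a combination of monomial traces.

\begin{lemma}\label{lem:recognize}
Let $K$ be a field containing $\bbQ(v)$. Suppose that $\tau:\bigoplus_\al S_{\al\al}\to K$ is $\bbZ[v,v^{-1}]$-linear and takes the same value on the two products of $a$ and $b$, for all $a\in S_{\al\be}$ and $b\in S_{\be\al}$. Then on $\cH$ we have
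$$
\tau=\sum_{\la\vdash n}\tau(1_\la)\,\phi^\la .
$$
\end{lemma}

\begin{proof}
The restriction of $\tau$ to $\cH$ is a trace, and $\cH\otimes K$ is split semisimple. So this restriction equals $\sum_\mu r_\mu\phi^\mu$ for some $r_\mu\in K$. The element $y_\la/\{\la\}!$ is the idempotent for the trivial representation of a parabolic subalgebra. Hence $\sum_\mu\chi^\mu(y_\la)s_\mu=\{\la\}!\,h_\la$, which gives $\tau(y_\la)=\{\la\}!\,r_\la$ for $y_\la\in\cH$.

Now regard $y_\la$ as an element of $S_{(1^n),\la}$ and as an element of $S_{\la,(1^n)}$. The two products of these elements are $y_\la\in\cH$ and $\{\la\}!\,1_\la$. Therefore $r_\la=\tau(1_\la)$.
\end{proof}

We will build such a $\tau$ from singular Soergel bimodules. Let $R=\bbC[t_1,\ldots,t_n]$, graded by $\deg t_i=2$, and let $R^\al$ be the ring of $\fS_\al$-invariants. If $\fS_\al\subseteq\fS_\be$, then $R^\al$ is both an $(R^\al,R^\be)$-bimodule and an $(R^\be,R^\al)$-bimodule. Closing this collection under tensor products, finite direct sums, summands and shifts gives categories $\cS_{\al\be}$ of graded $(R^\al,R^\be)$-bimodules. We denote the tensor product of bimodules or of maps by juxtaposition, and composition of maps by $\circ$. The shift is $Z(1)^i=Z^{i+1}$, and $\Hom^d$ is the space of bimodule maps of degree $d$.

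\begin{theorem}[Soergel~\cite{soergel}, Williamson~\cite{williamson}; see also~\cite{ew}]\label{thm:bimod}
The categories $\cS_{\al\be}$ have the following properties.
\begin{enumerate}
\item[(B1)] The split Grothendieck group of $\cS_{\al\be}$ is $S_{\al\be}$. Tensor product induces the product of $S$, the shift induces multiplication by $v$, and $R^\al\in\cS_{\al\al}$ has class $1_\al$. Each $C'_w\in\cH$ is the class of a bimodule $B_w$.
\item[(B2)] There is a finite set $\cB_{\al\be}$ of indecomposable objects, whose classes form a basis of $S_{\al\be}$, such that every object of $\cS_{\al\be}$ is a finite direct sum of their shifts. For $B,B'\in\cB_{\al\be}$, the space $\Hom^d(B,B')$ is finite-dimensional and vanishes when $d<0$. When $d=0$ it is $\bbC$ if $B=B'$ and zero otherwise.
\item[(B3)] Every $Y\in\cS_{\be\al}$ has a left adjoint $Y^*\in\cS_{\al\be}$. That is, there are maps $\eta:R^\be\to YY^*$ and $\epsilon:Y^*Y\to R^\al$ of degree zero satisfying the triangle identities.
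\end{enumerate}
\end{theorem}

Property (B2) comes from Williamson's Hom formula together with Soergel's character formula in characteristic zero. Property (B3) holds because $R^\be\subseteq R^\al$ is a graded Frobenius extension whenever $\fS_\al\subseteq\fS_\be$. Fix $\xi\in\bbC^\times$ for the rest of the proof.

\begin{definition}
Let $X\in\cS_{\al\al}$. The graded vector space $M(X)$ is spanned by symbols $[f]$, one for each $\be\in\Lambda$, each $Z\in\cS_{\al\be}$ and each homogeneous map $f:Z\to XZ$. The symbol is linear in $f$ and has degree $\deg f$. We impose the \emph{sliding relations}
\begin{equation}\label{eq:slide}
[(1_Xa)\circ f]=\xi^{-\deg a}\,[f\circ a]
\end{equation}
for all homogeneous $f:Z\to XZ'$ and $a:Z'\to Z$. Finally, put $A=\bigoplus_\al M(R^\al)$.
\end{definition}

Given $f:Z\to XZ$ with $Z\in\cS_{\al\be}$, and $g:U\to U$ with $U\in\cS_{\be\gamma}$, define
$$
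[f]\cdot[g]=[fg],\qquad\text{where } fg:ZU\to XZU.
$$
Products with mismatched indices are zero. Sliding $a$ in the first factor amounts to sliding $a1_U$, and sliding $b$ in the second amounts to sliding $1_Zb$. Neither changes the degree of the map being slid, so the product is well defined. It makes $A$ a graded algebra and $M(X)$ a graded right $A$-module. Directly from the definition,
\begin{equation}\label{eq:additive}
M(X\oplus X')\cong M(X)\oplus M(X'),\qquad M(X(1))\cong M(X)(1).
\end{equation}

By sliding the inclusions of direct summands and the tautological maps $B(j)\to B$, we see that $M(X)$ is spanned by the symbols $[f]$ with $f:B\to XB$ and $B\in\bigcup_\be\cB_{\al\be}$. So, by (B2), the graded pieces of $M(X)$ are finite-dimensional and vanish in all sufficiently negative degrees.

\begin{lemma}\label{lem:degreezero}
The algebra $A$ vanishes in negative degrees. The assignment $Z\mapsto[1_Z]$ induces an isomorphism from $S_\xi$ onto the degree-zero part $A^0$. Under this isomorphism, $M(R^\al)=1_\al A$.
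\end{lemma}

\begin{proof}
By the preceding paragraph and (B2), $A$ has no negative degrees and $A^0$ is spanned by the $[1_B]$. The symbol $[1_Z]$ is additive and multiplicative in $Z$. Sliding the tautological map $Z(1)\to Z$, which has degree one, gives $[1_{Z(1)}]=\xi[1_Z]$. So (B1) provides a surjective homomorphism $S_\xi\to A^0$.

We construct a left inverse. Let $f:Z\to Z$ have degree zero, and decompose $Z$ into summands of the form $B(j)$. The diagonal entry of $f$ at such a summand is a scalar $c$. Let $t(f)\in S_\xi$ be the sum of the elements $c\,\xi^jB$ over all summands.

Suppose that $a:Z'\to Z$ has degree $d$ and $f:Z\to Z'$ has degree $-d$. Consider a summand $B(j)$ of $Z$ and a summand $B'(j')$ of $Z'$. The corresponding entries of $f$ and $a$ lie in $\Hom^{k}(B,B')$ and $\Hom^{-k}(B',B)$, where $k=j'-j-d$. By (B2), one of them vanishes unless $k=0$ and $B=B'$. In that case both are scalars. If $c$ is their product, they contribute $c\,\xi^jB$ to $t(a\circ f)$ and $c\,\xi^{j+d}B$ to $t(f\circ a)$. Thus $t(a\circ f)=\xi^{-d}t(f\circ a)$. Taking $d=0$ and $a$ invertible shows that $t$ does not depend on the decomposition. The general case shows that $t$ respects~\eqref{eq:slide}. So $t$ is defined on $A^0$, and it sends $[1_B]$ to $B$.

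The last statement is immediate from the definition of the product.
\end{proof}

The next lemma is the step that uses adjoints.

\begin{lemma}\label{lem:rotate}
If $X\in\cS_{\al\be}$ and $Y\in\cS_{\be\al}$, then $M(XY)\cong M(YX)$ as graded $A$-modules.
\end{lemma}

\begin{proof}
For $f:Z\to XYZ$, put $\Phi[f]=[1_Yf]$, where $1_Yf:YZ\to YX(YZ)$. For $g:Z\to YXZ'$, let
$$
g^\flat=(\epsilon1_{XZ'})\circ(1_{Y^*}g):Y^*Z\to XZ'
$$
be the adjoint map. When $Z'=Z$, put $\Psi[g]=[(1_X\eta1_Z)\circ g^\flat]$. This is the symbol of a map $Y^*Z\to XY(Y^*Z)$.

The map $\Phi$ carries the sliding relation for $a$ to the one for $1_Ya$. Since
$$
((1_{YX}a)\circ g)^\flat=(1_Xa)\circ g^\flat\qquad\text{and}\qquad(g\circ a)^\flat=g^\flat\circ(1_{Y^*}a),
$$
the map $\Psi$ carries it to the one for $1_{Y^*}a$. So $\Phi:M(XY)\to M(YX)$ and $\Psi:M(YX)\to M(XY)$ are well defined. They preserve degrees. They are $A$-linear because they tensor on the left, while $A$ acts by tensoring on the right.

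We have $(1_Yf)^\flat=f\circ(\epsilon1_Z)$. Sliding the degree-zero map $\epsilon1_Z$ and using a triangle identity gives
$$
\Psi\Phi[f]=[(1_X\eta1_{YZ})\circ f\circ(\epsilon1_Z)]=[(1_{XY}\epsilon1_Z)\circ(1_X\eta1_{YZ})\circ f]=[f].
$$
Similarly, sliding $\eta1_Z$ gives
$$
\Phi\Psi[g]=[(1_{YX}\eta1_Z)\circ(1_Yg^\flat)]=[(1_Yg^\flat)\circ(\eta1_Z)]=[g].
$$
Hence $\Phi$ and $\Psi$ are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degreezero}, we may view $L$ as a graded $A$-module concentrated in degree zero, on which the elements of positive degree act as zero. For $X\in\cS_{\al\al}$, define
$$
\tau(X)=\sum_{j\in\bbZ}v^j\dim\Hom_A\bigl(M(X),L(j)\bigr),
$$
where only homomorphisms of degree zero are counted. Such a homomorphism is determined by its restriction to $M(X)^{-j}$. So every coefficient is finite, and the coefficients vanish for large $j$. In other words, $\tau(X)$ is an element of the field $K=\bbQ((v^{-1}))$, and its coefficients lie in $\bbN$.

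By~\eqref{eq:additive} and (B1), $\tau$ extends to a $\bbZ[v,v^{-1}]$-linear map $\bigoplus_\al S_{\al\al}\to K$. By Lemma~\ref{lem:rotate}, it satisfies the hypothesis of Lemma~\ref{lem:recognize}. Since $M(R^\la)=1_\la A$, we have $\tau(1_\la)=\dim L_\la$. Therefore
$$
\sum_\la(\dim L_\la)\,\phi^\la(C'_w)=\tau(B_w).
$$
The left side is a Laurent polynomial and the right side has coefficients in $\bbN$.
\end{proof}

We now apply the theorem to particular modules. For $e\ge2$, choose $\xi$ so that $\xi^2$ is a primitive $e$-th root of unity. Then $\{k\}$ vanishes at $\xi$ exactly when $e$ divides $k$. Let $E_i^{(r)}$ and $F_i^{(r)}$ be the divided powers of the Chevalley generators, acting on the left.

\begin{corollary}\label{cor:columns}
For every $w\in\fS_n$ and every $k\ge1$,
$$
\sum_{\la\vdash n:\ \la_1\le k}\phi^\la(C'_w)\in\bbN[v,v^{-1}].
$$
\end{corollary}

\begin{proof}
Take $e=k+1$. The $n$-th quantum symmetric power of the vector representation has a basis of weight vectors $z^\al$, for $\al\in\Lambda$. The operator $E_i^{(r)}$ sends $z^\al$ to a multiple of $z^\be$, where $\be$ is obtained from $\al$ by moving $r$ units from position $i+1$ to position $i$. With $a=\al_{i+1}$, the multiple is
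$$
\frac{\{a\}\{a-1\}\cdots\{a-r+1\}}{\{r\}!}
$$
evaluated at $\xi$. Suppose that $\al$ has a part of size at least $e$ and $\be$ does not. Then $r<e$ and $a-r<e\le a$. So the numerator contains the factor $\{e\}$, which vanishes, while the denominator does not vanish. The same applies to $F_i^{(r)}$.

It follows that the $z^\al$ with some part at least $e$ span a submodule. The quotient has character $\sum_{\la_1\le k}m_\la$, and we apply Theorem~\ref{thm:main} to it.
\end{proof}

\begin{example}
Corollary~\ref{cor:columns} is not a formal consequence of Haiman's theorem. The function $s_{111}=h_{111}-2h_{21}+h_3$ is Schur-positive, but its coefficients with $\la_1\le2$ add up to $-1$.
\end{example}

To isolate a single coefficient, we combine the theorem with a vanishing result. Let $\mu(w)$ be the conjugate of the Robinson--Schensted shape of $w$, so that the longest permutation has $\mu(w)=(n)$. The theory of cells shows that $\chi^\nu(C'_w)=0$ unless $\nu\unrhd\mu(w)$; see~\cite{kl,geck}. Since $\phi^\nu$ is a combination of the $\chi^\rho$ with $\rho\unlhd\nu$, we also have
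\begin{equation}\label{eq:cell}
\phi^\nu(C'_w)=0\quad\text{unless }\nu\unrhd\mu(w).
\end{equation}
This plays the role for general $w$ that the dominance bound of Sagan and Tom~\cite{st} plays for graphs.

\begin{corollary}\label{cor:single}
Let $w\in\fS_n$, let $\mu=\mu(w)$, and let $\la\unrhd\mu$. Put
$$
b_i=(\la_1+\cdots+\la_i)-(\mu_1+\cdots+\mu_i).
$$
Suppose that some integer $e\ge2$ is larger than every $b_i$ and divides $\la_i-\la_{i+1}$ whenever $b_i>0$. Then $\phi^\la(C'_w)\in\bbN[v,v^{-1}]$. In particular, this holds whenever $\la$ is obtained from $\mu$ by moving one cell to the row immediately above it.
\end{corollary}

\begin{proof}
Let $u$ be a highest weight vector of $L=L_\xi(\la)$, and suppose that $b_i>0$. Then $E_iF_iu=\{\la_i-\la_{i+1}\}u=0$. All other $E_j^{(r)}$ with $r\ge1$ kill $F_iu$ for weight reasons. So $F_iu$ generates a proper submodule, which forces $F_iu=0$.

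Now let $\mu\unlhd\nu\unlhd\la$ with $\nu\ne\la$. The space $L_\nu$ is spanned by nonempty products of operators $F_i^{(r)}$ with $1\le r\le b_i$, applied to $u$. Since $r<e$, each $F_i^{(r)}$ is a scalar multiple of $F_i^r$. Hence $L_\nu=0$. By~\eqref{eq:cell}, the sum in Theorem~\ref{thm:main} reduces to $\phi^\la(C'_w)$.

In the special case, one $b_i$ equals $1$ and the others are $0$. We may take $e=\la_i-\la_{i+1}=\mu_i-\mu_{i+1}+2$.
\end{proof}

\begin{example}
The singular permutation $w=3412$ has $\mu(w)=22$ and $C'_w=C'_{s_2}C'_{s_1}C'_{s_3}C'_{s_2}$. Every trace therefore takes $\{2\}$ times its value on $C'_{s_1}C'_{s_2}C'_{s_3}$, which corresponds to the path on four vertices. This gives
$$
\sum_\la\phi^\la(C'_w)h_\la=\{2\}^2h_{22}+\{2\}^2h_{31}+\{2\}\{4\}h_4.
$$
Corollary~\ref{cor:single} accounts for the coefficient of $h_{31}$ with $e=2$, and for that of $h_4$ with $e=4$.
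\end{example}

\section{The permutation basis}\label{sec:perm}

In Section~\ref{sec:simple} we gained information by keeping track of modules where one would usually keep only characters. Here we do the same for the dot action. Throughout this section, $G=([n],E)$ is a natural unit interval graph unless we say otherwise.

\begin{definition}
Let $g(i)$ be the largest vertex of $G$ that is equal or adjacent to $i$, and let $D$ be a diagonal $n\times n$ matrix with distinct eigenvalues. The \emph{regular semisimple Hessenberg variety} $\Hess(G)$ consists of the complete flags $V_\bullet$ in $\bbC^n$ such that $DV_i\subseteq V_{g(i)}$ for all $i$.
\end{definition}

The diagonal torus $T$ acts on $\Hess(G)$. We recall the description of its integral cohomology from~\cite{tymoczko,ahm}. Put $\cR=\bbZ[t_1,\ldots,t_n]$. For any graph $G$ on $[n]$, let $\cR(G)$ be the ring of functions $f:\fS_n\to\cR$ such that
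$$
f(w)\equiv f(w\cdot(a\,b))\pmod{t_{w(a)}-t_{w(b)}}\qquad\text{for all } w\in\fS_n \text{ and } ab\in E.
$$
The \emph{dot action} is $(\sigma\cdot f)(w)=\sigma(f(\sigma^{-1}w))$. For a natural unit interval graph, $\cR(G)$ is the equivariant cohomology $H_T^*(\Hess(G);\bbZ)$. It is a free $\cR$-module, and its quotient by $(t_1,\ldots,t_n)$ is $H^*(\Hess(G);\bbZ)$. We write $H^j(G)$ for the $\bbZ\fS_n$-lattice $H^{2j}(\Hess(G);\bbZ)$.

Let $M^\la$ be the permutation lattice on $\fS_n/\fS_\la$, and let $c_{\la,j}$ be the coefficient of $q^j$ in $c_\la(q)$. By Theorem~\ref{thm:epos}, we can form
$$
P^j(G)=\bigoplus_{\la\vdash n}(M^\la)^{\oplus c_{\la,j}}.
$$

\begin{theorem}\label{thm:perm}
Let $G$ be a natural unit interval graph and let $j\ge0$.
\begin{enumerate}
\item[(a)] For every integer $m\ge2$, there is an injective $\bbZ\fS_n$-homomorphism $P^j(G)\to H^j(G)$ whose image has finite index prime to $m$.
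\item[(b)] If $\Bbbk$ is a field or a commutative local ring, then $H^{2j}(\Hess(G);\Bbbk)\cong P^j(G)\otimes\Bbbk$ as $\Bbbk\fS_n$-modules.
\item[(c)] For such $\Bbbk$, the module $H_T^*(\Hess(G);\Bbbk)$ has a homogeneous basis over $\Bbbk[t_1,\ldots,t_n]$ which is permuted by the dot action. The stabilizers of its elements are conjugates of Young subgroups.
\end{enumerate}
\end{theorem}

Our tool is Guay-Paquet's modular law~\cite{gpmod}, taken over $\bbZ$.

\begin{definition}
Let $G_0$ be a graph with distinct vertices $a$ and $b$ that have the same closed neighbourhood. Let $c$ be a vertex outside this neighbourhood. If $G_1=G_0+ac$ and $G_2=G_1+bc$, we call $(G_0,G_1,G_2)$ a \emph{modular triple}.
\end{definition}

Abreu and Nigro~\cite{anmod} single out a family of modular triples of natural unit interval graphs, and consider functions $F$ that satisfy
\begin{equation}\label{eq:modular}
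(1+q)F(G_1)=qF(G_0)+F(G_2)
\end{equation}
on that family. The function $X_G(\bx;q)$ is one of these. By~\cite[Theorem 1.2]{anmod}, any such function with values in a $\bbQ(q)$-vector space is determined by its values on the graphs $K_\al$. Here $K_\al$ is the disjoint union of complete graphs on consecutive intervals of sizes $\al_1,\al_2,\ldots$.

The next lemma is the integral form of a decomposition that is known over $\bbC$. It appears geometrically in~\cite{kiemlee}, and in terms of the rings $\cR(G)$ in~\cite{hms,gpdiv}. We follow the divided difference argument of~\cite{gpdiv}.

\begin{lemma}\label{lem:modular}
If $(G_0,G_1,G_2)$ is a modular triple of natural unit interval graphs, then for every $j$ there is an isomorphism of $\bbZ\fS_n$-lattices
$$
H^j(G_1)\oplus H^{j-1}(G_1)\cong H^j(G_2)\oplus H^{j-1}(G_0).
$$
\end{lemma}

\begin{proof}
Define $z_i(w)=t_{w(i)}$. These functions lie in every $\cR(G)$ and are fixed by the dot action. Let $s=(a\,b)$ and $f^s(w)=f(ws)$. The operation $f\mapsto f^s$ is $\cR$-linear and commutes with the dot action. It preserves $\cR(G_0)$ and $\cR(G_2)$, because $s$ is an automorphism of both graphs. We write $\cR(G)^s$ for the submodule of invariants.

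Let $G$ be $G_0$ or $G_2$, and let $f\in\cR(G)$. Since $ab$ is an edge, the function
$$
\partial f=\frac{f-f^s}{z_a-z_b}
$$
takes values in $\cR$. It is $s$-invariant, so it satisfies the congruence for the edge $ab$. For any other edge $a'b'$, reduce modulo the prime element $t_{w(a')}-t_{w(b')}$. The numerators at $w$ and $w\cdot(a'\,b')$ agree, and the denominators agree and are nonzero. Thus $\partial f\in\cR(G)^s$. The kernel of $\partial$ consists of the invariants, and $\partial(z_af)=f$ for invariant $f$. It follows that
\begin{equation}\label{eq:split02}
\cR(G)=\cR(G)^s\oplus z_a\cR(G)^s\qquad(G=G_0,G_2).
\end{equation}

Now let $f\in\cR(G_1)\subseteq\cR(G_0)$. Multiplication by $z_a-z_c$ maps $\cR(G_0)$ into $\cR(G_1)$. So $f-(z_a-z_c)\partial f$ lies in $\cR(G_1)$. It is killed by $\partial$, hence is invariant. It therefore satisfies the congruence for $bc$ as well as the one for $ac$, and lies in $\cR(G_2)^s$. This proves
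\begin{equation}\label{eq:split1}
\cR(G_1)=\cR(G_2)^s\oplus(z_a-z_c)\cR(G_0)^s,
\end{equation}
where the sum is direct because $\partial$ recovers the second component.

The decompositions~\eqref{eq:split02} and~\eqref{eq:split1} are graded, $\cR$-linear and $\fS_n$-equivariant. Reducing them modulo $(t_1,\ldots,t_n)$ and comparing gives the lemma.
\end{proof}

\begin{proposition}\label{prop:padic}
For every prime $p$ and every $j$, we have $H^j(G)\otimes\bbZ_p\cong P^j(G)\otimes\bbZ_p$ as $\bbZ_p\fS_n$-modules.
\end{proposition}

\begin{proof}
The Krull--Schmidt theorem holds for lattices over the $p$-adic group ring $\bbZ_p\fS_n$~\cite[Theorem 6.12]{cr}. So their split Grothendieck group $\Gamma$ is free abelian, and two lattices with the same class in $\Gamma$ are isomorphic. Consider the two functions
$$
F(G)=\sum_jq^j\,[H^j(G)\otimes\bbZ_p]\qquad\text{and}\qquad F'(G)=\sum_\la c_\la(q)\,[M^\la\otimes\bbZ_p]
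$$
with values in $\Gamma\otimes\bbQ(q)$. The first satisfies~\eqref{eq:modular} on the triples of Abreu and Nigro by Lemma~\ref{lem:modular}. The second does too, being a linear image of $X_G(\bx;q)$.

The components of $\Hess(K_\al)$ are products of flag varieties, indexed by the cosets of $\fS_\al$. The dot action permutes their cohomology groups as it permutes the cosets. The integral cohomology of each component is generated by the $z_i$, so the stabilizer of the component acts trivially on it. Hence
$$
F(K_\al)=\prod_i[\al_i]_q!\cdot[M^\al\otimes\bbZ_p],
$$
where $[k]_q!=\prod_{i=1}^k(1+q+\cdots+q^{i-1})$. This equals $F'(K_\al)$, because $X_{K_\al}(\bx;q)=\prod_i[\al_i]_q!\,e_{\al_i}$. By the theorem of Abreu and Nigro, $F=F'$. The coefficient of $q^j$ in $F'(G)$ is the class of the lattice $P^j(G)\otimes\bbZ_p$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
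Write $P^j=P^j(G)$ and $H^j=H^j(G)$.

(a) For each prime $p$ dividing $m$, choose an isomorphism $\theta_p$ as in Proposition~\ref{prop:padic}. It is an element of $\Hom_{\bbZ\fS_n}(P^j,H^j)\otimes\bbZ_p$. By the Chinese remainder theorem, there is some $\theta^j\in\Hom_{\bbZ\fS_n}(P^j,H^j)$ that is congruent to $\theta_p$ modulo $p$ for each such $p$. The two lattices have the same rank, and $\det\theta^j$ is prime to $m$.

(b) At most one prime number fails to be a unit in $\Bbbk$. Take $m$ divisible by that prime, if there is one. Then $\det\theta^j$ is a unit in $\Bbbk$. The integral cohomology is free, so $\theta^j\otimes\Bbbk$ is the required isomorphism.

(c) Let $N$ be the kernel of the surjection $H_T^{2j}(\Hess(G);\bbZ)\to H^j$. Since $\cR(G)$ is free over $\cR$, the powers of $(t_1,\ldots,t_n)$ filter $N$ with quotients $\cR_i\otimes H^{j-i}$ for $i\ge1$. Here $\cR_i$ is the span of the monomials of degree $i$. By Proposition~\ref{prop:padic}, each quotient becomes a permutation lattice over every $\bbZ_p$.

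By Shapiro's lemma, the first cohomology of a finite group with coefficients in such a lattice vanishes. So the finite group $H^1(\fS_\la,N)$ has trivial $p$-part for all $p$, and is zero. Every $\fS_\la$-invariant element of $H^j$ therefore has an invariant lift. This means that $\theta^j$ lifts to an equivariant map $P^j\to H_T^{2j}(\Hess(G);\bbZ)$.

Together the lifts give an equivariant map $\cR\otimes\bigoplus_jP^j\to\cR(G)$ of graded free $\cR$-modules. Its matrix is block triangular, with the $\theta^j$ on the diagonal. It becomes an isomorphism over $\Bbbk$, and the image of the permutation basis of $\bigoplus_jP^j$ is the basis we want.
\end{proof}

\begin{example}
Let $G$ be the bowtie, formed by the triangles $123$ and $345$. By~\cite{st},
$$
X_G(\bx;q)=(1+q)^2\bigl(q^2e_{32}+q(1+q+q^2)e_{41}+(1+q+q^2+q^3+q^4)e_5\bigr).
$$
The coefficient of $q^2$ is $e_{32}+3e_{41}+4e_5$. So over every field, including those of characteristic $2$, $3$ and $5$, the space $H^4(\Hess(G))$ has a basis of $29$ elements permuted by $\fS_5$. This basis has one orbit of size $10$, three orbits of size $5$ and four fixed points.
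\end{example}

\section{Further directions}\label{sec:further}

The main open problem is still Conjecture~\ref{conj:haiman}. Theorem~\ref{thm:main} would give its positivity statement if every $m_\la$ were a character, but this already fails for $m_{31}$. Indeed, let $u$ be a highest weight vector of $L_\xi(31)$. If $\{2\}\ne0$ at $\xi$, then $F_1u$ is a nonzero vector of weight $22$. Otherwise $\{3\}\ne0$, and $F_1F_2u$ is a nonzero vector of weight $211$. The general difficulty is that different weights disappear at different roots of unity, while our construction uses one value of $\xi$ at a time. Is there a way to use several values at once?

Haiman deduced unimodality from the hard Lefschetz theorem. The natural Lefschetz operators come from multiplication by linear forms, and the factor $\xi^{-\deg a}$ in~\eqref{eq:slide} prevents us from using them in the same way when $\xi^2\ne1$. The following consequence of Conjecture~\ref{conj:haiman} may be more approachable than the conjecture itself.

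\begin{conjecture}
In the setting of Theorem~\ref{thm:main}, the polynomial $v^{\ell(w)}\sum_\la(\dim L_\la)\phi^\la(C'_w)$ in $q$ is unimodal.
\end{conjecture}

Finally, Theorem~\ref{thm:perm} shows that $H^j(G)$ and $P^j(G)$ are isomorphic at every prime. Lattices with this property need not be isomorphic over $\bbZ$, because there can be an obstruction in a class group. We do not know whether it vanishes here. If it is ever nonzero, then no permutation basis for that graph can consist of integral classes spanning the whole lattice. It would be interesting to settle this, and to construct explicitly the bases whose existence we have proved.

\begin{thebibliography}{99}

\bibitem{ahm} H. Abe, T. Horiguchi and M. Masuda, \emph{The cohomology rings of regular semisimple Hessenberg varieties for $h=(h(1),n,\ldots,n)$}, J. Comb. 10 (2019).

\bibitem{anmod} A. Abreu and A. Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A 180 (2021).

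\bibitem{anpar} A. Abreu and A. Nigro, \emph{Parabolic Lusztig varieties and chromatic symmetric functions}, arXiv preprint, 2022.

\bibitem{blm} A. Beilinson, G. Lusztig and R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. 61 (1990).

\bibitem{bhlz} A. Beliakova, K. Habiro, A. Lauda and M. \v{Z}ivkovi\'c, \emph{Trace decategorification of categorified quantum $\mathfrak{sl}_2$}, Math. Ann. 367 (2017).

\bibitem{bpw} A. Beliakova, K. Putyra and S. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. 215 (2019).

\bibitem{bc} P. Brosnan and T. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018).

\bibitem{chl} S. Cho, J. Hong and E. Lee, \emph{Permutation module decomposition of the second cohomology of a regular semisimple Hessenberg variety}, Int. Math. Res. Not. (2023).

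\bibitem{chss} S. Clearman, M. Hyatt, B. Shelton and M. Skandera, \emph{Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements}, Electron. J. Combin. 23 (2016).

\bibitem{cr} C. Curtis and I. Reiner, \emph{Methods of Representation Theory}, Vol. I, Wiley, 1981.

\bibitem{du} J. Du, \emph{A note on quantized Weyl reciprocity at roots of unity}, Algebra Colloq. 2 (1995).

\bibitem{ew} B. Elias and G. Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014).

\bibitem{geck} M. Geck, \emph{Kazhdan--Lusztig cells and the Murphy basis}, Proc. London Math. Soc. 93 (2006).

\bibitem{gpmod} M. Guay-Paquet, \emph{A modular relation for the chromatic symmetric functions of $(3+1)$-free posets}, arXiv:1306.2400.

\bibitem{gpsecond} M. Guay-Paquet, \emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

\bibitem{gpdiv} M. Guay-Paquet, \emph{Divided difference operators for Hessenberg representations}, arXiv preprint, 2025.

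\bibitem{haiman} M. Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. 6 (1993).

\bibitem{hpt} M. Harada, M. Precup and J. Tymoczko, \emph{Toward permutation bases in the equivariant cohomology rings of regular semisimple Hessenberg varieties}, La Matematica 1 (2022).

\bibitem{hikita} T. Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{hms} T. Horiguchi, M. Masuda and T. Sato, \emph{Modular law through GKM theory}, Algebr. Comb. 7 (2024).

\bibitem{kl} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem{kiemlee} Y.-H. Kiem and D. Lee, \emph{Birational geometry of generalized Hessenberg varieties and the generalized Shareshian--Wachs conjecture}, J. Combin. Theory Ser. A 206 (2024).

\bibitem{mcnultyhook} K. McNulty, \emph{Hook monomial immanants are Kazhdan--Lusztig positive}, arXiv:2610.39021.

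\bibitem{mcnultyten} K. McNulty, \emph{Haiman's conjecture for $n\le10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555.

\bibitem{openai} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{hook} \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem{qr} H. Queffelec and D. Rose, \emph{Sutured annular Khovanov--Rozansky homology}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{st} B. Sagan and F. Tom, \emph{Chromatic symmetric functions and change of basis}, Algebr. Comb. 9 (2026), 307--325.

\bibitem{sw} J. Shareshian and M. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. 295 (2016), 497--551.

\bibitem{soergel} W. Soergel, \emph{The combinatorics of Harish-Chandra bimodules}, J. Reine Angew. Math. 429 (1992).

\bibitem{stanley} R. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. 111 (1995), 166--194.

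\bibitem{ss} R. Stanley and J. Stembridge, \emph{On immanants of Jacobi--Trudi matrices and permutations with restricted position}, J. Combin. Theory Ser. A 62 (1993).

\bibitem{tymoczko} J. Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, in Toric Topology, Contemp. Math. 460, Amer. Math. Soc., 2008.

\bibitem{williamson} G. Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011).

\end{thebibliography}

\end{document}
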